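# When Is a Fixed Order of Tests Optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a principal who screens a manipulating agent gain by keeping the order of her tests uncertain? Qiu and Shan (2025) find that she cannot when there are two criteria, two tests, two attributes and a Euclidean cost. We determine how far this conclusion extends. With two criteria and two tests, it holds in every dimension, for every additive cost induced by a possibly asymmetric norm, and under arbitrary disclosure about the order. With three or more criteria it fails, with or without disclosure. We then find the exact worst-case loss. With $k$ criteria, a fixed order of $k$ tests always attains a fraction $2/(k+1)$ of the first best. There are instances in which a random order nearly attains the first best, while no fixed order, of any number of tests, does appreciably better than this fraction.

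## 1 Introduction

Applicants, banks and merging firms often face several examiners in turn, and they can adjust how they appear between examinations. The institution that designs the process chooses both the standards and the order in which they are checked.

Cohen et al. (2023) introduced a model of this situation with any number of linear criteria. Qiu and Shan (2025), hereafter QS, allowed the principal to randomize the order. Their main theorem says that a principal who must exclude all unqualified agents does best with stringent tests in a fixed order. It concerns two criteria and two tests in the Euclidean plane. We ask whether a fixed order is optimal in general and, if not, how much it can lose.

Our first result removes the restrictions on dimension, norm and disclosure (Theorem 1). Its proof also repairs a step in the original argument. Additivity of the cost cannot be dropped (Proposition 1).

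Our second result is that the number two is essential (Theorem 2). For every $k\ge3$, a random order of $k$ tests can beat all fixed-order mechanisms, however many tests they use. This happens with Euclidean cost and $k$ linearly independent criteria. Even with two criteria in the plane, a third test can make a random order strictly better.

Our third result measures the failure (Theorem 3). When the principal chooses the number of tests, the worst-case ratio between the best sequential mechanism and the best fixed-order mechanism is exactly
$$\frac{k+1}{2}.$$
This holds for every $k\ge2$, with or without disclosure. If she is limited to one test per criterion, the ratio still grows linearly in $k$. In that case we determine it only up to a factor of three (Proposition 2).

## 2 Model

An agent (he) privately knows his type $x^0\in\mathbb R^d$, drawn from a distribution $F$. He can change his apparent attributes by a vector $v$ at cost $C(v)$. The function $C$ is finite, convex, positively homogeneous of degree one, and positive for $v\ne0$. It need not be symmetric. A path $x^0,\dots,x^m$ costs $\sum_j C(x^j-x^{j-1})$. The cost is *Euclidean* if $C(v)=|v|$.

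The *slope* of an affine function with gradient $u$ is $\max\{u\cdot v:C(v)\le1\}$. Thus the cheapest way to raise a function of slope one by $s\ge0$ costs exactly $s$.

The principal (she) has $k$ criteria. These are affine functions $g_1,\dots,g_k$ of slope one with distinct gradients. The agent is *qualified* if his true type lies in
$$H=\{x:g_i(x)\ge0\text{ for all }i\}.$$

**Sequential mechanisms.** A test is a closed half-space. A mechanism consists of tests $T_1,\dots,T_m$, a lottery over their orders, and a disclosure policy. Before stage $j$ the agent sees a signal from a finite set and chooses $x^j$. The $j$th test in the realized order is then applied to $x^j$. The disclosure policy is any joint distribution of the signals given the order.

Under *no disclosure* the signals are uninformative. Under *full disclosure* they identify each test after it has been applied. A *fixed-order* mechanism has a deterministic order.

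The agent is selected if he passes every test. He maximizes his probability of selection minus his expected cost, and he breaks ties toward a higher probability of selection.

**Objective.** A mechanism is *feasible* if no point outside $H$ is selected with positive probability. Equivalently, every type that has a strategy with nonnegative payoff and positive selection probability is qualified. The *value* of a feasible mechanism is its probability of selecting the agent. The *first best* is $F(H)$.

Feasibility makes the tests *stringent*: a point that passes all of them has $g_i\ge1$ for every $i$. A fixed-order mechanism selects exactly the types that can pass at cost at most one, and these types form a convex set.

Theorem 1 of QS is the case $d=k=m=2$, with Euclidean cost and either full or no disclosure.

## 3 An example and preliminary analysis

An employer has two criteria in the Euclidean plane, $g_1=1+x_1$ and $g_2=1+(x_2-x_1)/\sqrt2$. She holds two interviews, $T_1=\{x_1\ge0\}$ and $T_2=\{x_2\ge x_1\}$. Consider the qualified candidates
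$$X=(-0.12,-1.01),\qquad Y=(-0.9,-0.9).$$
Candidate $X$ can afford to pass only if $T_1$ comes first, and $Y$ only if $T_2$ comes first.

Now add a formality, $T_3=\{x_2\ge-2\}$. Use the orders $(T_1,T_2,T_3)$ and $(T_3,T_2,T_1)$ with equal probability and full disclosure. Candidate $X$ prepares for $T_1$. If the other order is drawn, his preparation is sunk and he finds it worthwhile to finish. So $X$ is always hired, and $Y$ is hired at least half of the time.

Suppose two further candidates lie far out on the two edges of $T_1\cap T_2$, and all four are equally likely. This mechanism has value at least $7/8$. Appendix C shows that no feasible fixed-order mechanism exceeds $3/4$.

**Preliminary analysis.** We use $k+1$ fixed-order mechanisms, each with $k$ tests.

- $M_0$ applies the tests $g_1\ge1,\dots,g_k\ge1$.
- For $1\le i\le k$, $M_i$ applies the tests $g_r\ge g_i$ for $r\ne i$, and then the test $g_i\ge1$.

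The first is the conservative defense of Cohen et al. (2023). The others extend the angle-bisector test that QS use for cheap talk.

**Lemma 1.** *The mechanisms $M_0,\dots,M_k$ are feasible. Every qualified type is selected by at least two of them.*

*Proof.* Feasibility of $M_0$ is immediate. Take a passing path in $M_i$, and let $s_j\le1$ be the cost of its first $j$ moves. Clearly $g_i(x^0)\ge0$. If $g_r\ge g_i$ is tested at stage $j$, then
$$1\le g_i(x^k)\le g_i(x^j)+s_k-s_j\le g_r(x^j)+s_k-s_j\le g_r(x^0)+s_k.$$
Hence $g_r(x^0)\ge0$, and $M_i$ is feasible.

Let $x\in H$, and let $i$ minimize $g_i(x)$. In $M_i$ this type can wait until the last test and pass it at cost at most one. If $g_i(x)\ge1$, he is also selected by $M_0$.

Otherwise put $g_0\equiv1$, and let him move in a direction that raises $g_i$ at unit rate per unit of cost. Stop at the first point $y$ where $g_i(y)=g_r(y)$ for some $r\in\{0,\dots,k\}\setminus\{i\}$. If the move cost $s$, then $s\le g_r(y)\le1$, and $g_r(y)$ is the smallest of $g_0(y),\dots,g_k(y)$. If $r=0$, then $y$ passes all tests of $M_0$. If $r\ne0$, then $y$ passes the first $k-1$ tests of $M_r$, and the last costs $1-g_r(y)\le1-s$. ∎

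The next lemma restricts all feasible fixed-order mechanisms, whatever their length. It is a form of convex duality and is proved in Appendix A.

**Lemma 2.** *Let the cost be Euclidean. Fix a criterion $g$ and a feasible fixed-order mechanism with $m$ tests. There are affine functions $f_1,\dots,f_m$, with gradients $|u_j|\le1$, such that every passing path of length at most one satisfies*
$$1\le g(x^0)+\sum_{j=1}^m u_j\cdot(x^j-x^{j-1}),\tag{1}$$
$$s_{j-1}\le f_j(x^{j-1})\le g(x^0)+s_{j-1},\tag{2}$$
$$0\le f_j(x^0)\le g(x^0)+2\tag{3}$$
*for all $j$. Here $s_j$ is the length of the first $j$ moves.*

## 4 Optimal sequential mechanisms

### 4.1 Two tests

**Theorem 1.** *Let $k=2$, and let $d$, $C$ and $F$ be arbitrary. For every feasible mechanism with two tests and any disclosure policy, there is a feasible fixed-order mechanism with two stringent tests and at least the same value.*

As in QS, we compare the random order with a public lottery over two fixed-order mechanisms. For each order, we construct a feasible fixed-order mechanism that selects everyone who succeeds in that order. This sometimes requires replacing the first test, and Lemma 1 supplies the replacement. The proof is in Appendix B.

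*Remark.* Lemma 2 of QS keeps the first test and makes the second parallel to its criterion. The result need not be feasible. Take $H=\mathbb R^2_+$, Euclidean cost, and
$$T_1=\{4(x_2-1)\le3(x_1-1)\},\qquad T_2=\{x_2\ge1\}.\tag{4}$$
Applying $T_1$ first with probability $3/4$, without disclosure, is feasible (Appendix E). The test $T_2$ is already parallel to its criterion, yet the fixed order $(T_1,T_2)$ selects the unqualified type $(-1/3,0)$. Theorem 1 confirms that their conclusion is nevertheless correct.

### 4.2 Three or more tests

**Theorem 2.** *In each of the following cases there are $k$ criteria in Euclidean $\mathbb R^k$ with linearly independent gradients, and a finitely supported $F$, such that a feasible random-order mechanism has strictly higher value than every feasible fixed-order mechanism of any length.*

1. *$k\ge2$, with $\max\{k,3\}$ tests and full disclosure.*
2. *$k\ge3$, with $k$ tests and no disclosure.*

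The two cases have different causes. Under disclosure, an agent may complete a path that he would not have started had he known the order, as in Section 3. Without disclosure, an agent who bets on one order wins only with some probability. This caps what he will spend, so the principal can use tests that would otherwise admit unqualified types. The proof is in Appendix C.

### 4.3 The loss from a fixed order

**Theorem 3.** *Let $k\ge2$.*

1. *For all $d$, $C$, $F$ and criteria, some feasible fixed-order mechanism with $k$ tests has value at least $\frac{2}{k+1}F(H)$.*
2. *For every $\varepsilon\in(0,1)$ there is an instance with $k$ orthogonal criteria in Euclidean $\mathbb R^{2k}$ in which every feasible fixed-order mechanism, of any length, has value at most $\frac2{k+1}+\varepsilon$. In this instance a feasible random order of $3k$ tests has value at least $1-\varepsilon$, and this can be achieved with either full or no disclosure.*

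*Hence the worst-case ratio between sequential and fixed-order mechanisms is $(k+1)/2$.*

Part 1 follows from Lemma 1, because the values of $M_0,\dots,M_k$ sum to at least $2F(H)$.

For part 2, put $\delta=\varepsilon/4$, $p=1-\delta$ and $\sigma=\delta^2/4$. The attributes form $k$ blocks $(y_i,z_i)$, and the criteria are $g_i=y_i$. Block $i$ has three tests:
$$P_i=\{y_i\ge p\},\qquad Q_i=\{z_i\ge0\},\qquad R_i=\{y_i-z_i/\sigma\ge1\}.$$
Blocks are tested in the order $1,\dots,k$. Within block $i$ the order is $(P_i,Q_i,R_i)$ with probability $p$ and $(P_i,R_i,Q_i)$ otherwise. Under no disclosure, one coin decides all blocks. Under full disclosure, the blocks have independent coins.

Since $Q_i\cap R_i\subset\{y_i\ge1\}$, an agent who stops at the lower standard $y_i=p$ must bet on the order. His prize then falls to $p$, which makes the lower standard safe.

To draw a type, choose a *class* $S$ uniformly among the $\binom{k+1}2$ subsets of $\{1,\dots,k\}$ of size one or two. Let $L$ be large.

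- If $S=\{i\}$, block $i$ equals $(1,0)$.
- If $S=\{i,i'\}$ with $i<i'$, block $i$ equals $(p,0)$ and block $i'$ equals $(\sigma,0)$.
- For $l\notin S$, $z_l$ is uniform on $[0,L]$ and $y_l$ is uniform on $[1+L/\sigma,\,1+L/\sigma+L]$, all independently.

Part 2 follows from the next two lemmas, proved in Appendix D.

**Lemma 3.** *Both random-order mechanisms are feasible and select each of these types with probability at least $1-\varepsilon$.*

**Lemma 4.** *For large $L$, under any feasible fixed-order mechanism, at most $k$ classes have conditional selection probability $\varepsilon$ or more.*

Indeed, Lemma 4 bounds the value of a fixed order by $k/\binom{k+1}2+\varepsilon=\frac2{k+1}+\varepsilon$.

### 4.4 Cheap talk

Lemma 1 also extends Theorem 2 of QS.

**Corollary 1.** *For all $k$, $d$, $C$ and $F$, letting the agent choose among $M_1,\dots,M_k$ achieves the first best.*

*Proof.* Each of these mechanisms is feasible, and each qualified type is selected by at least one. ∎

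## 5 Robustness

The proofs for this section are in Appendix E.

### 5.1 Robustness to cost functions

For some of their other results, QS allow costs $c(x^0,x^1,x^2)$ that are not additive. Their Assumptions 1–6 require the following:

- standing still is free, and a single move costs the same at either stage;
- the cost is translation invariant and absolutely homogeneous;
- a path costs at least as much as the direct move to $x^1$ or to $x^2$;
- cheapest moves into half-planes exist.

Theorem 1 does not extend to this class.

**Proposition 1.** *For any $\lambda>0$, the cost*
$$c=|x^1-x^0|+|x^2-x^1|+\lambda\min\{|x^1-x^0|,|x^2-x^1|\}$$
*satisfies these assumptions. With this cost, $H=\mathbb R^2_+$ and a suitable $F$, a feasible random order of two tests is strictly better than every feasible fixed order of two tests.*

### 5.2 Robustness to the number of tests

Theorem 3 uses three tests per criterion. Let $\Gamma_k$ be the worst-case ratio between sequential and fixed-order mechanisms when both are limited to $k$ tests.

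**Proposition 2.** *We have $\Gamma_2=1$ and $\Gamma_k>1$ for $k\ge3$. For all $k\ge2$,*
$$\frac{k+1}6\le\Gamma_k\le\frac{k+1}2.$$

## 6 Relation to the literature

**Literature on sequential tests.** Cohen et al. (2023) describe how an agent zig-zags through a fixed sequence of classifiers. QS add random orders and disclosure, and observe that tilting a test can help. From them we take the model, the comparison with a public lottery, and the bisector test. Qiu and Shan (2026) also find fixed orders optimal in their setting, and compare joint and independent administration of tests. Our comparison is between fixed and random orders for any number of criteria.

**Literature on randomized approval.** Braverman and Garg (2020) and Geary and Gouk (2025) show that random classifiers can outperform deterministic ones in the strategic classification model of Hardt et al. (2016). Perez-Richet and Skreta (2022) use stochastic tests to control falsification. The idea that a smaller chance of approval discourages manipulation comes from this literature. Here every test is deterministic and every test is applied, so the principal must create that chance through the order alone.

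## 7 Conclusion

With one test per criterion, a fixed order is always optimal for two criteria and can be strictly suboptimal for any larger number. When the number of tests is free, randomizing the order can multiply the principal's value by a factor arbitrarily close to $(k+1)/2$, and never by more. We have not determined the exact value of $\Gamma_k$ for $k\ge3$. Our linear lower bound on it uses linearly dependent criteria; for independent criteria we prove only that the ratio exceeds one.

## References

Braverman, M. and S. Garg (2020): "The Role of Randomness and Noise in Strategic Classification," arXiv:2005.08377.

Cohen, L., S. Sharifi-Malvajerdi, K. Stangl, A. Vakilian, and J. Ziani (2023): "Sequential Strategic Screening," *International Conference on Machine Learning*, 6279–6295.

Geary, J. and H. Gouk (2025): "Strategic Classification with Randomised Classifiers," arXiv:2502.01313.

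Hardt, M., N. Megiddo, C. Papadimitriou, and M. Wootters (2016): "Strategic Classification," *Innovations in Theoretical Computer Science*, 111–122.

Perez-Richet, E. and V. Skreta (2022): "Test Design under Falsification," *Econometrica*, 90, 1109–1142.

Qiu, X. and L. Shan (2025): "Multi-dimensional Test Design," arXiv:2502.12264.

Qiu, X. and L. Shan (2026): "Testing under Strategic Manipulation: Mechanism Design for Human and AI Institutions," *AAAI Conference on Artificial Intelligence*.

## Appendix A. Omitted proof in Section 3

*Proof of Lemma 2.* Let $U_j(x)$ be one minus the least cost of passing $T_j,\dots,T_m$ from $x$, and let $U_{m+1}\equiv1$. Each $U_j$ is finite, concave and 1-Lipschitz, and $U_j\ge U_{j+1}$ on $T_j$.

By feasibility and continuity, $U_1\le0$ on $\{g\le0\}$. A Lagrange multiplier for this affine constraint gives $\gamma\ge0$ with $U_1\le\gamma g$ everywhere. Set $f_1=\gamma g$.

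Suppose $f_j\ge U_j$ is affine. The open convex set $\{(x,t):t<U_{j+1}(x)\}$ is disjoint from the convex set $\{(x,f_j(x)):x\in T_j\}$. A separating hyperplane cannot be vertical, because $U_{j+1}$ is finite everywhere. It is therefore the graph of an affine function $f_{j+1}$ with
$$f_{j+1}\ge U_{j+1}\ \text{ everywhere},\qquad f_{j+1}\le f_j\ \text{ on }T_j.$$
An affine majorant of a 1-Lipschitz function has gradient of norm at most one. Hence $|u_j|\le1$ and $\gamma\le1$.

Along a passing path of length at most one,
$$f_{j+1}(x^j)\le f_j(x^j)=f_j(x^{j-1})+u_j\cdot(x^j-x^{j-1}).$$
Also $f_{m+1}(x^m)\ge1$, and $f_1(x^0)\le g(x^0)$ because $g(x^0)\ge0$. Summing over all stages gives (1). Summing over the stages before $j$, and over those from $j$ on, gives the two sides of (2). Finally (3) follows from $|x^{j-1}-x^0|\le s_{j-1}\le1$. ∎

Below we often use a consequence of Minkowski's inequality. If a path has Euclidean length $\ell$, and its projections on mutually orthogonal subspaces have lengths $\ell_1,\ell_2,\dots$, then
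$$\textstyle\sum_i\ell_i^2\le\ell^2.\tag{5}$$

## Appendix B. Omitted proof in Section 4.1

### B.1 Preparation: two tests in the plane

Let the boundaries of $T_1$ and $T_2$ meet at a single point $O$. Write $T_i=\{x:t_i(x-O)\ge0\}$, where $t_i$ is linear with slope one. Define
$$K=\{t_1\ge0,\ t_2\ge0\},\qquad D=\{x:C(-x)\le1\},$$
and let $v$ satisfy $t_1(v)=0$ and $t_2(v)=1$.

The points of $T_1$ that can reach $T_2$ at cost at most $s$ form the set $O-sv+K$. Add a first move of cost at most $\rho-s$, and take the union over $s\in[0,\rho]$. The types that can pass $T_1$ and then $T_2$ at cost at most $\rho$ therefore form the set
$$O+K+\rho\,\mathrm{conv}(D\cup\{-v\}).\tag{6}$$

**Lemma 5.** *Let the criteria be $g_1=x_1$ and $g_2=x_2$. Suppose $O+K+D\subset H$ and $E=O-\rho v\in H$, where $0<\rho\le1$. Then some feasible fixed-order mechanism with two tests selects all of*
$$Z=O+K+\mathrm{conv}(D\cup\{-\rho v\}).$$

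*Proof.* It suffices to find a feasible mechanism that selects $E$ and whose two tests contain $O+K$. Such a mechanism selects $O+K+D$. It selects $E+K$, by translating the path of $E$. By convexity it selects $Z$.

The hypothesis gives $O\ge(1,1)$ and $K\subset\mathbb R^2_+$. The vector $e=\rho v=(e_1,e_2)$ spans an edge of $K$. Exchanging the criteria if necessary, we may assume
$$K\subset K_0:=\mathrm{cone}\{e,(1,0)\}.$$
Then $e_2>0$ and $K_0=\{t_1\ge0,\ x_2\ge0\}$.

**Case 1: $e_2\ge1$.** Consider the convex combinations of the linear functions $t_2$ and $x_2$, rescaled to slope one. Their values at $e$ vary continuously from $\rho\le1$ to $e_2\ge1$. Choose one, $t$, with $t(e)=1$. Apply $T_1$ and then $\{t(x-O)\ge0\}$.

The cone $K'=\{t_1\ge0,\ t\ge0\}$ contains $K$. It lies in $K_0$, because $t\ge0$ implies $t_2\ge0$ or $x_2\ge0$. By (6), the selected set is $O+K'+\mathrm{conv}(D\cup\{-e\})$. This set contains $E$ and lies in $H$.

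**Case 2: $e_1\le e_2<1$.** Apply $T_1$ and then $\{x_2\ge O_2\}$. The selected set is $O+K_0+\mathrm{conv}(D\cup\{-e/e_2\})$. It contains $E$, and it lies in $H$ because $e/e_2\le(1,1)\le O$.

**Case 3: $e_2<1$ and $e_1>e_2$.** Replace the second criterion by $g_2'=x_2-O_2+1$. The new qualified region lies in $H$. It contains $E$, since $g_2'(E)=1-e_2>0$.

By Lemma 1 for the new criteria, $E$ is selected by at least one of $M_0$ and $M_2$. Their tests are among $x_1\ge1$, $g_2'\ge1$ and $x_1\ge g_2'$. Each of these contains $O+K$, because $O_1\ge1=g_2'(O)$ and $K_0\subset\{x_1\ge x_2\ge0\}$. ∎

### B.2 Proof of Theorem 1

Suppose first that the criteria have opposite gradient directions. Then $g_1=g_2$ on a hyperplane, with a common value $\tau$. The move in the proof of Lemma 1 shows that $M_0$ selects all of $H$ if $\tau\ge1$, and $M_1$ does if $\tau<1$. So assume that the gradients are independent. We may also assume that the given mechanism selects some type with positive probability.

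**Step 1: reduction to the plane.** The set of types selected with positive probability is invariant under translations parallel to both test boundaries. It lies in $H$, so these translations leave $g_1$ and $g_2$ unchanged. Hence the two test normals are independent and span the same plane as the gradients of the criteria.

Use $(g_1,g_2)$ as coordinates, and assign to each planar move the least cost of a move in $\mathbb R^d$ that produces it. This cost satisfies the assumptions of Section 2, and slopes and selection probabilities are unchanged. In the notation of B.1, feasibility gives $O+K+D\subset H$.

**Step 2: the types who succeed in one order.** Suppose the order $(T_1,T_2)$ has positive probability. Let $\rho>0$ be its largest posterior probability after any possible pair of signals.

The type $E=O-\rho v$ can stay put at the first stage and enter $T_2$, at cost $\rho$, only after that pair of signals. This gives a nonnegative payoff and a positive probability of selection. So $E\in H$.

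Now let $x$ be a type whose best response succeeds with positive probability in this order. Condition on a first signal after which this happens. His conditional payoff is nonnegative, and $x^1\in T_1$. If $x^1\in T_2$, then $x\in O+K+D\subset Z$.

Otherwise he fails in the reverse order. Let $s$ be the cost of reaching $T_2$ from $x^1$. After any second signal, entering $T_2$ yields a continuation payoff of at most $\rho-s$, and staying outside yields at most zero. He optimally enters after some signal, so $s\le\rho$. It follows that $C(x^1-x)\le\rho-s$. By (6) and $\rho D\subset D$, again $x\in Z$.

**Step 3: comparison.** By Lemma 5, all these types lie in the selected set $A$ of a feasible fixed-order mechanism with two tests. The reverse order gives a set $A'$ in the same way. If $(T_1,T_2)$ has probability $q$, the given mechanism has value at most
$$qF(A)+(1-q)F(A')\le\max\{F(A),F(A')\}.$$
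Stringency follows from feasibility. ∎

## Appendix C. Omitted proof in Section 4.2

### C.1 Proof of Theorem 2, part 1

Let $g_2=1+(x_2-x_1)/\sqrt2$, and let $g_i=1+x_i$ for $i\ne2$. Write $g_i=1+w_i\cdot x$, and let $r_1,\dots,r_k$ be the basis dual to $w_1,\dots,w_k$. Let $F$ be uniform on $X,Y,Lr_1,\dots,Lr_k$, where $L$ is large and $X,Y$ are the points of Section 3, padded with zeros.

Use the tests $T_i=\{w_i\cdot x\ge0\}$. If $k=2$, add $T_3=\{x_2\ge-2\}$. The order begins with $(T_1,T_2,T_3)$ or $(T_3,T_2,T_1)$, each with probability $1/2$, and any remaining tests follow. An unqualified type pays more than one on every passing path, so the mechanism is feasible.

**Step 1: two inequalities.** Let $\eta\ge0$. Suppose a path of length at most one from $x$ visits $\{w_1\cdot z\ge-\eta\}$, and then or at the same time visits $\{w_2\cdot z\ge-\eta\}$. The vector $\sqrt2w_1+w_2$ has unit length. Evaluating it at the first of the two visits gives
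$$(x_1+x_2)/\sqrt2\ge-1-(1+\sqrt2)\eta.\tag{7}$$
For the reverse order, the unit vector $w_1+\sqrt2w_2$ gives
$$x_2\ge-1-(1+\sqrt2)\eta.\tag{8}$$
Fix $\eta=1/300$. Then $Y$ violates (7) and $X$ violates (8).

**Step 2: the random order.** The types $Lr_i$ pass without moving. Type $Y$ can wait and, in the second order, enter $T_1$ at cost $0.9$. His payoff is positive, so he is selected with probability at least $1/2$.

Type $X$ can move to $(0,-0.92)$ at cost $0.15$. He can then go to the nearest point of $T_2$ in the first order, and to the origin in the second. He is always selected, with payoff
$$1-0.15-\tfrac12\left(0.92/\sqrt2+0.92\right)>0.06.$$
A strategy that succeeds only in the second order has negative payoff, by (8). A strategy that succeeds only in the first order moves first to some $z$ with $z_1\ge0$. Its expected cost is at least
$$|z-X|+\frac{z_1-z_2}{\sqrt8}\ \ge\ \frac{\sqrt7(z_1+0.12)+(z_2+1.01)+z_1-z_2}{\sqrt8}\ >\ 0.46,$$
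so its payoff is below $0.04$. Hence $X$ is selected with probability one. The value is at least $(k+\frac32)/(k+2)$.

**Step 3: fixed orders.** Suppose a feasible fixed-order mechanism selects all $k+2$ types. We claim that, for each $i\in\{1,2\}$, some test contains no point $z$ with $|z|\le3$ and $w_i\cdot z\le-\eta$.

Suppose instead that every test contains such a point. Define $Q$ by $w_i\cdot Q=-\eta/2$ and $w_l\cdot Q=4$ for $l\ne i$. Fix a test and such a point $z$ in it. Then $Q-z=\sum_l c_lr_l$ with every $c_l\in[\eta/2,7]$.

The test also contains a point $p_l$ within distance one of each $Lr_l$, and $|(p_l-z)/L-r_l|\le4/L$. Therefore, for $L$ above a threshold that depends only on $k$,
$$Q-z=\sum_l c'_l\,(p_l-z)/L\qquad\text{with } c_l'>0,\ \ \sum_l c'_l/L<1.$$
By convexity $Q$ passes this test. It thus passes every test, although $g_i(Q)<1$. This contradicts stringency and proves the claim.

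The paths of $X$ and $Y$ stay in $\{|z|\le3\}$. If the test found for $i=1$ comes no later than the test found for $i=2$, then $Y$ satisfies (7). Otherwise $X$ satisfies (8). Both are impossible. So every feasible fixed-order mechanism has value at most $(k+1)/(k+2)$. ∎

### C.2 Proof of Theorem 2, part 2

Let $g_i=x_i$, and use the tests
$$T_1=\{x_1\ge x_3\},\qquad T_2=\{x_2\ge x_3\},\qquad T_l=\{x_l\ge1\}\quad(l\ge3).$$
The order begins with $(T_3,T_1,T_2)$ with probability $1/\sqrt2$, and with $(T_1,T_2,T_3)$ otherwise. The remaining tests follow, and nothing is disclosed.

Put $\eta=10^{-3}$ and $L=3/\eta$, and define
$$X=(0,\tfrac12,1,\dots,1),\quad Y_1=(0,L,1,\dots,1),\quad Y_2=(L,0,1,\dots,1),\quad Z=(1,3,1,\dots,1).$$
Within the hyperplane $x_2=3$, choose a finite subset $N$ of the unit sphere around $Z$ whose convex hull contains the concentric ball of radius $1-\eta$. Let $F$ be uniform on $N\cup\{X,Y_1,Y_2\}$.

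**Step 1: feasibility.** For $i=1,2$, let $W_i=T_i\cap T_3\cap\dots\cap T_k$. A path of length $\ell$ from $x$ that visits all the tests satisfies
$$\mathrm{dist}(x,W_i)\le\sqrt2\,\ell.\tag{9}$$
Indeed, the boundaries of $T_i$ and $T_3$ meet at $45^\circ$. A point in one of these tests is therefore at most $\sqrt2$ times as far from their intersection as from the other test. Apply this in the $(x_i,x_3)$-plane, and use (5) to include the axes $l\ge4$.

A path with nonnegative payoff that passes only one order has $\ell\le1/\sqrt2$. By (9) it starts within distance one of both $W_1$ and $W_2$, and hence in $H$. A path of length at most one that passes both orders also starts in $H$. This is because the second order consists of $M_3$ for the first three criteria, followed by the tests $x_l\ge1$.

**Step 2: the value.** In the first order, $X$ can wait for $T_3$ and then move to $(\frac12,\frac12,\frac12,1,\dots,1)$ at cost $1/\sqrt2$. So he is selected with positive probability.

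Let $x\in N\cup\{Y_1\}$ and $h=\mathrm{dist}(x,W_1)\le1$. The nearest point of $W_1$ has second coordinate at least $3$ and third coordinate at most $3$, so it passes every test. Moving there yields $1-h$. By (9), passing only one order yields at most $(1-h)/\sqrt2$. So $x$ is selected with probability one. By symmetry, so is $Y_2$.

It remains to show that no feasible fixed-order mechanism selects all these types.

**Step 3: fixed orders.** Suppose one does. Apply Lemma 2 to $g_1$ to obtain $f_j,u_j$, and to $g_2$ to obtain $f'_j,u'_j$. Inequality (3) at $X$ and $Y_1$ gives $|u_{j,2}|(L-\frac12)\le2$. At $X$ and $Y_2$ it gives $|Lu'_{j,1}-\frac12u'_{j,2}|\le\frac52$. Hence
$$|u_{j,2}|\le\eta,\qquad|u'_{j,1}|\le\eta.$$

Take a passing path of $X$ of length at most one, with step lengths $\ell_j$. Since $g_1(X)=0$, inequality (1) forces $\sum_j\ell_j=1$. It also forces $|u_j|=1$ and $x^j-x^{j-1}=\ell_ju_j$ whenever $\ell_j>0$.

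Fix such a stage $j$. By (3), $f_j\ge0$ on $N$, so $f_j(Z)\ge(1-\eta)\sqrt{1-\eta^2}\ge1-2\eta$. At the point $P=(1,\frac12,1,\dots,1)$ we therefore have $f_j(P)\ge1-5\eta$. By (2),
$$u_j\cdot(P-x^{j-1})\ge1-s_{j-1}-5\eta.$$
Expanding the squares gives
$$|P-x^j|^2-(1-s_j)^2\le|P-x^{j-1}|^2-(1-s_{j-1})^2+10\eta\,\ell_j.$$
Since $|P-X|=1$, summing yields $|P-x^m|^2\le10\eta=0.01$.

The first coordinate thus rises by at least $0.9$ along the path. By (5), the projection of the path on the other coordinates has length at most $\sqrt{0.19}<0.44$. Inequality (1) for $g_2$ now gives $1\le\frac12+\eta+0.44$, which is false. ∎

## Appendix D. Omitted proofs in Section 4.3

*Proof of Lemma 3.* Fix any type $x$, any strategy and any block $i$. Let $\alpha_i$ be the probability that the agent passes $P_i$. We first show that
$$\text{payoff}\le\alpha_i\,y_i(x).\tag{10}$$
Condition on his information when he chooses his position for the stage after $P_i$. In both mechanisms this information is independent of the coin of block $i$. If he has failed $P_i$, his conditional payoff is at most zero.

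Otherwise let $\bar y\ge p$ be the largest value of $y_i$ on his path, up to and including this position. He has spent at least $\bar y-y_i(x)$. If $\bar y<1$, his position passes at most one of $Q_i$ and $R_i$, so he is selected with conditional probability at most $p\le\bar y$. If $\bar y\ge1$, that probability is again at most $\bar y$. His conditional payoff is therefore at most $y_i(x)$, which proves (10).

A positive probability of selection requires $\alpha_i>0$ for all $i$. So (10) implies feasibility.

Types in singleton classes pass without moving. A type in the class $\{i,i'\}$, with $i<i'$, can secure a payoff of at least $(1-2\delta)\sigma$:

- Without disclosure, he bets on the likely order. He raises $y_{i'}$ to $p$. In each of his two blocks he lowers $z$ by $\delta\sigma$ just before the third test. His payoff is $p-(p-\sigma)-2\delta\sigma$.
- With full disclosure, he waits until the second test of block $i$ has been announced. If it was $Q_i$, he lowers $z_i$ by $\delta\sigma$ and raises $y_{i'}$ to one. His payoff is at least $p(\sigma-\delta\sigma)$.

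Apply (10) to his best response and block $i'$. It gives $\alpha_{i'}\ge1-2\delta$. His expected cost is at least $\alpha_{i'}(p-\sigma)$, and his payoff is nonnegative. His probability of selection is therefore at least
$$\alpha_{i'}(p-\sigma)\ge(1-2\delta)^2\ge1-\varepsilon.\qquad∎$$

*Proof of Lemma 4.* Let $\xi=3\sqrt d/(\varepsilon L)$, where $d=2k$ is the dimension. Since $\delta^2+(1-\sigma)^2>1$, we can choose $L$ so large that
$$\xi<\delta,\qquad(\delta-\xi)^2+(1-\sigma-\xi)^2>1.\tag{11}$$
Fix a feasible fixed-order mechanism. Call a class *served* if its conditional selection probability is at least $\varepsilon$. Let $f_{ij}$ and $u_{ij}$ be the functions and gradients given by Lemma 2 for criterion $i$.

**Step 1.** Let $S$ be served and let $i\in S$. All types in this class have $y_i\le1$. By (3), the selected ones satisfy $0\le f_{ij}\le3$ for every $j$.

Let $c\ne0$ be a coefficient of $f_{ij}$ on a coordinate outside the blocks in $S$. That coordinate is uniform on an interval of length $L$ and independent of the others. So $0\le f_{ij}\le3$ has conditional probability at most $3/(|c|L)$, which gives $|c|\le3/(\varepsilon L)$.

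If $i$ belongs to two different served classes, their intersection is $\{i\}$. In that case the part of each $u_{ij}$ outside block $i$ has norm at most $\xi$.

**Step 2.** Suppose $\{i,i'\}$ is served, with $i<i'$, and each member belongs to another served class. Take a passing path of length at most one from a type in this class. Let $\ell_i$ and $\ell_{i'}$ be the lengths of its projections on the two blocks. By (1) and Step 1,
$$1\le p+\ell_i+\xi,\qquad1\le\sigma+\ell_{i'}+\xi.$$
By (11), $\ell_i^2+\ell_{i'}^2>1$. This contradicts (5).

**Step 3.** Every served pair thus has a member that belongs to no other served class. Assign the pair to such a member, and assign each served singleton to its only member. This assignment is injective, so at most $k$ classes are served. ∎

## Appendix E. Omitted proofs in Section 5

*Proof of Proposition 1.* The assumptions are immediate from the formula for $c$. Let $F$ be uniform on
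$$(0,\tfrac14),\quad(0,1),\quad(1,0),\quad(2,0),\quad(3,0).$$

**Step 1: the random order.** Use the tests (4), with $T_1$ first with probability $3/4$ and no disclosure. Here $O=(1,1)$, $K\subset\mathbb R^2_+$, and $D$ is the unit disc. Consider first the additive Euclidean cost. By (6), a type with a nonnegative payoff and a positive chance of selection lies in $O+K+D$, or in one of
$$O+K+\tfrac34\,\mathrm{conv}\big(D\cup\{-(\tfrac43,1)\}\big),\qquad O+K+\tfrac14\,\mathrm{conv}\big(D\cup\{-(\tfrac53,0)\}\big).$$
All three sets lie in $H$. The mechanism is therefore feasible under the additive cost, and hence under the larger cost $c$.

A type on the boundary of $H$ cannot get a positive payoff, since a nearby unqualified type would then get one too. The last four types reach $T_1\cap T_2$ in one move of length one. The type $(0,\frac14)$ can wait and then move up by $3/4$. By the tie-breaking rule, the value is at least $19/20$.

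**Step 2: fixed orders.** Suppose a feasible fixed order of two tests selects all five types. Its test boundaries are not parallel, since $H$ contains no line. Use the notation of B.1 for these tests.

The types that can pass with a single move of length at most one form the sets $O+K+D$ and $O-v+K$. Both lie in $H$. By (6), the mechanism is then feasible under the additive cost, so no boundary type can pass at additive cost below one. A path with two nonzero moves and $c\le1$ has additive cost below one. Hence each of the five types lies in one of these two sets.

If $(1,0)\notin K$, each set meets the horizontal axis in at most one point. Three types lie on that axis, so $(1,0)\in K$.

If also $(0,1)\in K$, the tests are $x_1\ge O_1$ and $x_2\ge O_2$ with $O\ge(1,1)$. By (5), the type $(0,\frac14)$ then pays at least $5/4$, which is impossible.

So each set meets the vertical axis in at most one point, and the two types on that axis are $O-(1,0)$ and $O-v$. Since $O_2\ge1$, we get $O=(1,1)$ and $v=(1,\frac34)$. The other edge of $K$ is spanned by $(1,0)$, so $t_2(x)=x_2$. This contradicts $t_2(v)=1$.

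Every feasible fixed order of two tests therefore has value at most $4/5$. ∎

*Proof of Proposition 2.* The first sentence follows from Theorems 1 and 2, and the upper bound from Theorem 3. The lower bound is trivial for $k\le5$.

For $k\ge6$, take the instance of Section 4.3 with $n=\lfloor k/3\rfloor$ blocks. For each test $Q_i$ and $R_i$, add the linear criterion that the type lie within distance one of that test. Add $k-3n$ further coordinates, independent and uniform on $[1,1+L]$. Give each of them the criterion that it be nonnegative and, at the end of the order, the test that it be at least one. There are now $k$ criteria and $k$ tests.

A type who violates a new criterion pays more than one on every passing path. So both random-order mechanisms remain feasible, with value at least $1-\varepsilon$.

A feasible fixed-order mechanism still enforces the $n$ original criteria. The proof of Lemma 4 applies with the new dimension $d$, and bounds its value by $\frac2{n+1}+\varepsilon$. Letting $\varepsilon\to0$ gives
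$$\Gamma_k\ge\frac{n+1}2\ge\frac{k+1}6.\qquad∎$$
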